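\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\allowdisplaybreaks

\begin{document}
\title[Identification of potentials through arbitrarily sparse spectral data]
{Identification of potentials on Anosov surfaces through arbitrarily sparse spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

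\begin{abstract}
We prove that the H\"older potential $q$ of the operator $-\Delta+q$ on a closed Anosov surface is determined by any infinite family of its eigenpairs, observed without norming constants on an arbitrary open set. As a consequence, one passive measurement of a heat, Schr\"odinger or wave field determines both $q$ and the initial state, unless this state is a finite sum of eigenfunctions. On Anosov manifolds of any dimension, two distinct potentials share at most $O(N^{1-\delta})$ of their first $N$ eigenpairs, for some $\delta>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge 2$ whose geodesic flow is Anosov, for instance a manifold of negative curvature. Fix $\alpha\in(0,1)$ and let $\cQ:=C^\alpha(M,\R)$ be normed by $\norm{q}_\alpha=\norm{q}_{\infty}+[q]_\alpha$, where $[q]_\alpha$ is the H\"older seminorm. For $q\in\cQ$, the operator $A_q=-\Delta+q$ with domain $H^2(M)$ is self-adjoint in $L^2(M)$ and has discrete spectrum. By Weyl's law, the number of its eigenvalues below $\Lambda$ is of order $\Lambda^{n/2}$. We call $(\lambda,\phi)$ an eigenpair of $A_q$ if
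$$A_q\phi=\lambda\phi,\quad \phi\neq0.$$
By unique continuation \cite{Ar}, such a $\phi$ cannot vanish on a non-empty open set.

Let $\cO\subset M$ be open and non-empty. We ask how many of the pairs $(\lambda,\phi_{|\cO})$ are needed to identify $q$, when nothing is known about the norms or the scalar products of the eigenfunctions. For $q_1,q_2\in\cQ$, the data that the two operators have in common at the level $\lambda$ form the space
$$\cC_\lambda:=\{(u,v)\in\ker(A_{q_1}-\lambda)\times\ker(A_{q_2}-\lambda),\ u=v\ \mbox{in}\ \cO\}.$$
The problem comes from passive imaging. A field produced by an unknown initial state reveals only the modes present in that state, each with an unknown amplitude, and the observer cannot choose these modes.

The case of complete and normalized data is classical. It was settled by Nachman, Sylvester and Uhlmann \cite{NSU} for Euclidean domains and by Belishev and Kurylev \cite{BK} for manifolds with boundary; see \cite{HLOS} for interior observations. Isozaki \cite{I}, and later Katchalov and Kurylev \cite{KK}, allowed finitely many eigenpairs to be missing. Asymptotic knowledge of the whole sequence was shown to be enough in \cite{CS,KKS,BCFKS}, and by Bellassoued, Kian, Mannoubi and Soccorsi \cite{BKMS} for unbounded potentials. Recent variants can be found in \cite{CT,MM}. On an Anosov manifold with simple length spectrum, the full list of eigenvalues determines a smooth potential through the wave trace, see \cite{GK,DF}.

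Data without norming constants were considered in \cite{FKU}. The question of sparse data was raised by Feizmohammadi and Krupchyk \cite[Question (Q)]{FK}, whose results are the closest to ours. Their first theorem \cite[Theorem 1.3]{FK} requires all but finitely many eigenpairs of one of the two operators. Their second one \cite[Theorem 1.16]{FK} covers Anosov surfaces and allows infinitely many eigenvalues to be missing, provided the sums and differences of the missing frequencies form a uniformly discrete set of density zero. Thus the data used there have density one in the spectrum. In both theorems the potentials are smooth, and $\cO$ must contain a point together with all the points of $M$ that are farthest from it.

From these theorems, \cite{FK} derives generic uniqueness results for the recovery of a potential and an initial state from one passive measurement. We refer to \cite{F} for the one-dimensional problem, and to \cite{KU,Mo} for the related recovery of a sound speed and a source under structural assumptions. We know of no earlier result in dimension $n\ge2$ in which an arbitrary infinite family of eigenpairs identifies an arbitrary potential.

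\subsection{Main results}
On Anosov surfaces, every infinite family is enough, and $\cO$ can be any open set.

\begin{theorem}\label{t1}
Let $n=2$ and $q_1,q_2\in\cQ$. For $j=1,2$, let $(\lambda_{j,k},\phi_{j,k})_{k\ge1}$ be any sequence of eigenpairs of $A_{q_j}$. Assume that $\lambda_{1,k}\to+\infty$, that $\norm{\phi_{1,k}}_{L^2(M)}=1$, and that
\begin{equation}\label{hyp}
\lim_{k\to\infty}\lambda_{1,k}^{1/2}\,\norm{\phi_{1,k}-\phi_{2,k}}_{L^2(\cO)}=0.
\end{equation}
Then $q_2-q_1$ is a constant, equal to $\lim_{k\to\infty}(\lambda_{2,k}-\lambda_{1,k})$. In particular, if $\cC_\lambda\neq\{0\}$ for infinitely many $\lambda$, then $q_1=q_2$.
\end{theorem}

The normalization of $\phi_{1,k}$ only fixes the scale in \eqref{hyp}, and none is imposed on $\phi_{2,k}$. Theorem \ref{t1} follows from an estimate involving a single eigenpair.

\begin{theorem}\label{t2}
Let $n=2$ and $R,\epsilon>0$. There exist $C,\Lambda>0$, depending only on $(M,g)$, $\cO$, $\alpha$, $R$ and $\epsilon$, with the following property. Let $\norm{q_j}_\alpha\le R$, $j=1,2$, and let $(\lambda,u)$ and $(\mu,v)$ be eigenpairs of $A_{q_1}$ and $A_{q_2}$ such that $\lambda\ge\Lambda$, $\norm{u}_{L^2(M)}=1$ and $\sigma:=\lambda^{1/2}\norm{u-v}_{L^2(\cO)}\le1$. Then
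\begin{equation}\label{stab}
\norm{q_2-q_1-(\mu-\lambda)}_{\infty}\le C\sigma+\epsilon\,[q_2-q_1]_\alpha.
\end{equation}
\end{theorem}

If $q_2-q_1$ lies in a given finite-dimensional subspace of $\cQ$, the last term of \eqref{stab} can be absorbed. One eigenpair of high enough frequency then determines the potential with Lipschitz stability; compare with the finite measurement results of \cite{AS}.

Theorem \ref{t1} solves the passive imaging problem on these surfaces without any genericity assumption.

\begin{corollary}\label{c1}
Let $n=2$ and, for $j=1,2$, let $q_j\in\cQ$ and $f_j\in L^2(M)$. Suppose that $f_1$ is not a finite sum of eigenfunctions of $A_{q_1}$; this holds whenever $f_1\ne0$ vanishes on some non-empty open set.
\begin{enumerate}
\item If $e^{-tA_{q_1}}f_1=e^{-tA_{q_2}}f_2$ in $\cO$ for all $t$ in a non-empty open interval of $(0,+\infty)$, then $q_1=q_2$ and $f_1=f_2$. The same is true for the groups $e^{-itA_{q_j}}$.
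\item Let $(\partial_t^2+A_{q_j})w_j=0$, with $(w_j,\partial_tw_j)_{|t=0}=(f_j,f_j')\in H^1(M)\times L^2(M)$. If $w_1=w_2$ in $(0,+\infty)\times\cO$, then $q_1=q_2$, $f_1=f_2$ and $f_1'=f_2'$. Here the assumption on $f_1$ may be placed on $f_1'$ instead.
\end{enumerate}
\end{corollary}

The open set can be shrunk to an arc. This gives a Borg-Levinson theorem in which both the family of eigenpairs and the observed part of the boundary are arbitrary.

\begin{theorem}\label{t3}
\begin{enumerate}
\item Let $n=2$, let $q_1,q_2\in\cQ$ and let $\Sigma\subset M$ be a smooth embedded open arc with unit normal $\nu$. Suppose that for infinitely many $\lambda$ there are eigenpairs $(\lambda,u)$ of $A_{q_1}$ and $(\lambda,v)$ of $A_{q_2}$ with $u=v$ and $\partial_\nu u=\partial_\nu v$ on $\Sigma$. Then $q_1=q_2$.
\item Let $\Omega$ be a compact connected hyperbolic surface with geodesic boundary, $\Sigma\subset\partial\Omega$ an open arc and $q_1,q_2\in C^\alpha(\Omega,\R)$. Suppose that for infinitely many $\lambda$ there are Dirichlet eigenpairs $(\lambda,u)$ of $-\Delta+q_1$ and $(\lambda,v)$ of $-\Delta+q_2$ with $\partial_\nu u=\partial_\nu v$ on $\Sigma$. Then $q_1=q_2$.
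\end{enumerate}
\end{theorem}

In higher dimension we obtain a power saving on Weyl's law.

\begin{theorem}\label{t4}
Let $n\ge2$ and let $q_1\neq q_2$ belong to $\cQ$. Then there exist $C,\delta>0$ such that
$$\sum_{\lambda\le\Lambda}\dim\cC_\lambda\le C\Lambda^{n/2-\delta},\quad\Lambda\ge1.$$
\end{theorem}

Hence any family containing at least $N/(\log N)^{m}$ of the first $N$ eigenpairs, for some $m$ and infinitely many $N$, determines the potential.

Let us state the limits of these results. The metric is assumed to be known. We do not prove that every infinite family is enough when $n\ge3$. Theorem \ref{t1} fails on a flat torus, and one real eigenpair is never enough if $\cO$ is not dense, so Corollary \ref{c1} needs some condition on $f_1$; see Appendix \ref{app}. We do not know whether a larger finite family can be enough.

The starting point of the proofs is Isozaki's method \cite{I}, in the form used in \cite{BKMS}. One tests the difference of two solutions against a free wave of frequency $\tau$. The first Born term is an integral of $q_1-q_2$, and the remainder vanishes as $\tau\to\infty$, so that only asymptotic data matter. In \cite{BKMS} the solutions are assembled from the whole eigenbasis, which is why all the eigenpairs are needed. Here the solution is one eigenfunction, and the free waves are packets travelling from $\cO$ to $\cO$. The Born term becomes a geodesic integral of $q_1-q_2$, as in geometric optics \cite{RS}, multiplied by the mass that the eigenfunction puts on the geodesic. The second ingredient is the theorem of Dyatlov, Jin and Nonnenmacher \cite{DJ,DJN}, which bounds this mass from below. In \cite{FK} that theorem serves to compare $L^2(\cO)$ and $L^2(M)$ norms, whereas we use it in phase space.

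\subsection{Outline}
Section \ref{sec-pre} collects the semiclassical and dynamical tools. The representation formula is derived in Section \ref{sec-iso}. Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1} are proved in Section \ref{sec-main}, Theorem \ref{t3} in Section \ref{sec-arc} and Theorem \ref{t4} in Section \ref{sec-high}. The Appendix contains two counterexamples.

\section{Preliminaries}\label{sec-pre}

From now on $\norm{\cdot}$ is the norm of $L^2(M)$ or of $\mathcal L(L^2(M))$, and $\norm{\cdot}_{\cO}$ is the norm of $L^2(\cO)$. We write $\pi:T^*M\to M$ for the projection and $\varphi_t$ for the Hamiltonian flow of $\abs{\xi}^2/2$. Its restriction to $S^*M$ is the geodesic flow. Geodesics have unit speed.

\subsection{Propagation of wave packets}
We refer to \cite[Chapters 14 and 15]{Z} and \cite[Section 2]{DJN} for the facts recalled here. Fix a quantization $a\mapsto\Op(a)$, $0<h\le1$, by means of a finite atlas and a partition of unity. Plancherel's formula in each chart gives the Hilbert-Schmidt bound
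\begin{equation}\label{HS}
\norm{\Op(a)}_{\rm HS}^2\le Ch^{-n}\norm{a}^2_{L^2(T^*M)},\quad a\in C_c^\infty(T^*M).
\end{equation}
For $\lambda\in\R$, consider the unitary group $U(t):=\exp\big(-\frac{ith}{2}(-\Delta-\lambda)\big)$. It satisfies
\begin{equation}\label{duh}
U(-t)w-w=\frac{ih}{2}\int_0^tU(-s)(-\Delta-\lambda)w\,ds,\quad w\in H^2(M).
\end{equation}
For $b\in C_c^\infty(T^*M)$ we put $B:=\Op(b)$ and $B_t:=U(t)BU(-t)$. The operator $B_t$ does not depend on $\lambda$, and
\begin{equation}\label{int}
BU(-t)=U(-t)B_t,\qquad\norm{B_tw}=\norm{BU(-t)w}.
\end{equation}
Let $t$ range over a bounded interval. By Egorov's theorem, $B_t$ is, up to a smoothing operator of size $O(h^\infty)$, the quantization of a symbol which is bounded in $C_c^\infty(T^*M)$ and supported in $\varphi_t(\supp b)$. In particular $\norm{B_t}\le C$. If the measurable set $E\subset M$ stays at a fixed positive distance from $\pi(\varphi_t(\supp b))$, then
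\begin{equation}\label{loc}
\norm{1_EB_t}+\norm{B_t1_E}=O(h^\infty).
\end{equation}
Moreover, the kernel of $B_t$ is $O\big(h^{-n}(1+d(x,y)/h)^{-n-2}\big)$. Thus Schur's test yields, for every $\beta\in(0,1]$ and every $\beta$-H\"older function $p$,
\begin{equation}\label{com}
\norm{B_t\,p-p\,B_t}\le Ch^\beta[p]_\beta.
\end{equation}

\subsection{Lower bounds for eigenfunctions}
The following result is the only place where $n=2$ enters the proofs of Theorems \ref{t1} and \ref{t2}.

\begin{theorem}[{\cite[Theorem 2]{DJN}}]\label{djn}
Let $n=2$ and let $b\in C_c^\infty(T^*M)$ be not identically zero on $S^*M$. There exist $C,h_0>0$ such that for all $h\in(0,h_0)$ and $w\in H^2(M)$,
$$\norm{w}\le C\norm{\Op(b)w}+C\,\frac{\log(1/h)}{h}\,\norm{(-h^2\Delta-1)w}.$$
\end{theorem}

Take $h=\lambda^{-1/2}$. Choosing $b$ supported over a non-empty open set $\cO'$ and using \eqref{loc}, we get for large $\lambda$ that
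\begin{equation}\label{obs}
\norm{w}\le C\norm{w}_{\cO'}+Ch\log(1/h)\norm{(-\Delta-\lambda)w},\quad w\in H^2(M).
\end{equation}
Further, if $(\lambda,u)$ is an eigenpair of $A_q$ with $\norm{q}_\infty\le R$, then $\norm{(-\Delta-\lambda)u}\le R\norm{u}$. Hence, for $b$ as in Theorem \ref{djn} and $\lambda$ large enough,
\begin{equation}\label{low}
\norm{Bu}\ge c\norm{u},\qquad\norm{u}_{\cO'}\ge c\norm{u},
\end{equation}
where $c>0$ and the threshold on $\lambda$ depend only on $(M,g)$, $b$, $\cO'$ and $R$.

\subsection{Integrals along geodesics}
We shall use four known properties of Anosov geodesic flows, valid for all $n\ge2$. We denote by $X$ the generator of the flow on $S^*M$, and we endow $S^*M$ with the Sasaki distance.

(a) \emph{Specification} \cite{Bo}, \cite[Section 18.3]{KH}. For each $r>0$ there is $L>0$ such that, given $\rho_1,\rho_2\in S^*M$ and $T>0$, one can find $\rho\in S^*M$ and $t_1,t_2\in[0,L]$ for which $\rho$ and $\varphi_{t_1+T+t_2}(\rho)$ are $r$-close to $\rho_1$, and $\varphi_{t_1+t}(\rho)$ is $r$-close to $\varphi_t(\rho_2)$ for all $t\in[0,T]$.

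(b) \emph{Liv\v sic's theorem} \cite{Li}. A H\"older function on $S^*M$ with zero integral over every closed orbit is of the form $Xw$, with $w$ H\"older continuous.

(c) \emph{Guillarmou's operator} \cite{Gu}. There is an operator $\Pi$, bounded from $H^s(S^*M)$ to $H^{-s}(S^*M)$ for all $s>0$, such that $\Pi Xw=0$ whenever $w$ and $Xw$ lie in $H^s(S^*M)$. Moreover $\pi_*\Pi\pi^*$ is an elliptic pseudodifferential operator of order $-1$ on $M$.

(d) \emph{Injectivity} \cite{DS}, see also \cite{GK}. A smooth function on $M$ with zero integral over every closed geodesic is zero.

\begin{lemma}\label{l1}
Let $V\in\cQ$ and let $\cU\subset S^*M$ be open and non-empty. Assume that the integrals $\int_0^TV(\pi\varphi_t(\rho))\,dt$, where $T>0$ and $\rho,\varphi_T(\rho)\in\cU$, are bounded in absolute value by a constant $K$. Then $V=0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed geodesic of length $\ell$, issued from $\rho_2\in S^*M$. Pick $\rho_1\in\cU$, and $r>0$ so small that the ball of radius $r$ around $\rho_1$ lies in $\cU$. Applying (a) with $T=m\ell$, $m\in\mathbb N$, we find that
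$$m\Big|\int_\gamma V\Big|\le K+2L\norm{V}_\infty+m\ell\,r^\alpha[V]_\alpha.$$
We divide by $m$, let $m\to\infty$ and then $r\to0$. This gives $\int_\gamma V=0$. By (b) we have $\pi^*V=Xw$ with $w$ H\"older continuous, so $w$ and $Xw$ belong to $H^s(S^*M)$ for small $s>0$. Then $\pi_*\Pi\pi^*V=0$ by (c), and $V$ is smooth by ellipticity. We conclude with (d).
\end{proof}

\begin{lemma}\label{l2}
For every $\epsilon>0$ there exist $C_0>0$ and finitely many geodesic segments $\gamma_1,\ldots,\gamma_m$, with endpoints in $\cO$, such that
$$\norm{V}_\infty\le C_0\max_{1\le i\le m}\Big|\int_{\gamma_i}V\Big|+\epsilon\norm{V}_\alpha,\quad V\in\cQ.$$
\end{lemma}

\begin{proof}
The set $\mathcal K:=\{V\in\cQ,\ \norm{V}_\alpha\le1,\ \norm{V}_\infty\ge\epsilon\}$ is compact in $C(M)$. By Lemma \ref{l1} with $\cU=S^*\cO$, it is covered by the open sets $\{\abs{\int_\gamma V}>1/l\}$, where $l\ge1$ and $\gamma$ has its endpoints in $\cO$. A finite subcover provides $\gamma_1,\ldots,\gamma_m$ and $C_0$ such that $C_0\max_i\abs{\int_{\gamma_i}V}\ge1$ on $\mathcal K$. The inequality follows for $\norm{V}_\alpha=1$, whether or not $V\in\mathcal K$, and then for all $V$ by homogeneity.
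\end{proof}

\section{An asymptotic representation formula of Isozaki type}\label{sec-iso}

In this section the dimension is arbitrary and no relation between $h$ and $\lambda$ is assumed.

\subsection{Test functions}
Let $\gamma(t)=\pi\varphi_t(\rho_0)$, $t\in[0,T]$, be a geodesic segment and let $\epsilon>0$. Choose $r>0$ with $T(2r)^\alpha\le\epsilon$, and a bounded open neighborhood $\cW=\cW(\gamma,\epsilon)$ of $\rho_0$ in $T^*M$ such that
\begin{equation}\label{tube}
d(\pi\varphi_t(\rho),\gamma(t))<r,\quad\rho\in\cW,\ t\in[0,T].
\end{equation}
Let $b\in C_c^\infty(\cW)$. For $f\in L^2(M)$, the function $U(t)B^*f$ is a free wave packet following $\gamma$. These packets take the place of the exponentials of \cite{I,BKMS}. Testing against all of them at once amounts to applying $BU(-t)$.

\subsection{Probing the system with one eigenfunction}
Let $p_1,p_2\in\cQ$, $\lambda\in\R$ and $u,v\in H^2(M)$ satisfy
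\begin{equation}\label{sys}
(-\Delta+p_1-\lambda)u=(-\Delta+p_2-\lambda)v=0,\qquad\norm{p_1}_\alpha,\norm{p_2}_\alpha\le R.
\end{equation}
Put $V:=p_2-p_1$, $z:=u-v$ and $\mathcal E:=\norm{z}+\norm{V}_\alpha\norm{u}$. Then
\begin{equation}\label{eqz}
(-\Delta-\lambda)z=F:=Vu-p_2z.
\end{equation}
For bounded $t$, it follows from \eqref{duh} that
\begin{equation}\label{born}
\norm{U(-t)u-u}\le Ch\norm{u},\qquad\norm{U(-t)z-z}\le Ch\,\mathcal E.
\end{equation}
Applying $B$ to \eqref{duh} with $w=z$ and $t=T$, and using \eqref{int}, we obtain the exact identity
\begin{equation}\label{rep}
\int_0^TBU(-t)Vu\,dt=\frac{2}{ih}\big(U(-T)B_Tz-Bz\big)+\int_0^TBU(-t)p_2z\,dt.
\end{equation}
The left-hand side is the Born term. The first term on the right sees $z$ only near the endpoints of $\gamma$, and the last one is a remainder.

\subsection{The asymptotic formula}

\begin{proposition}\label{p1}
Let $\gamma$, $\epsilon$ and $b\in C_c^\infty(\cW(\gamma,\epsilon))$ be as above, and let $R>0$. There exist $C,h_0>0$ such that, for all $h\in(0,h_0)$ and all $\lambda$, $p_1$, $p_2$, $u$, $v$ satisfying \eqref{sys},
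\begin{equation}\label{iso}
\Big|\int_\gamma V\Big|\,\norm{Bu}\le\epsilon\norm{V}_\alpha\norm{Bu}+\frac3h\big(\norm{Bz}+\norm{B_Tz}\big)+Ch^\alpha\mathcal E.
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\it Step 1: The Born term.} Let $t\in[0,T]$. By \eqref{int} and \eqref{com},
$$\norm{BU(-t)Vu-U(-t)VB_tu}\le Ch^\alpha\mathcal E.$$
On the ball of radius $2r$ around $\gamma(t)$ we have $\abs{V-V(\gamma(t))}\le(2r)^\alpha\norm{V}_\alpha$. Outside this ball we use \eqref{tube} and \eqref{loc}. This gives
$$\norm{\big(V-V(\gamma(t))\big)B_tu}\le(2r)^\alpha\norm{V}_\alpha\norm{B_tu}+Ch\,\mathcal E.$$
Finally, $U(-t)B_tu=BU(-t)u$ differs from $Bu$ by at most $Ch\norm{u}$, according to \eqref{born}. Therefore
$$\norm{BU(-t)Vu-V(\gamma(t))Bu}\le(2r)^\alpha\norm{V}_\alpha\norm{Bu}+Ch^\alpha\mathcal E,$$
and an integration in $t$ yields
\begin{equation}\label{s1}
\Big\|\int_0^TBU(-t)Vu\,dt-\Big(\int_\gamma V\Big)Bu\Big\|\le\epsilon\norm{V}_\alpha\norm{Bu}+Ch^\alpha\mathcal E.
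\end{equation}

\noindent{\it Step 2: The remainder.} Using \eqref{int}, \eqref{com} and \eqref{born}, we get
\begin{equation}\label{s2}
\norm{BU(-t)p_2z}=\norm{B_tp_2z}\le R\norm{B_tz}+Ch^\alpha\norm{z}\le R\norm{Bz}+Ch^\alpha\mathcal E.
\end{equation}
We insert \eqref{s1} and \eqref{s2} in \eqref{rep}. This proves \eqref{iso} as soon as $RTh\le1$.
\end{proof}

If both endpoints of $\gamma$ lie in $\cO$, we take $r$ so small that the balls of radius $2r$ around them are contained in $\cO$. Then \eqref{loc} implies that
\begin{equation}\label{data}
\norm{Bz}+\norm{B_Tz}\le C\norm{z}_\cO+Ch^2\norm{z}.
\end{equation}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec-main}

\subsection{Proof of Theorem \ref{t2}}
Put $h:=\lambda^{-1/2}$, $z:=u-v$ and $V:=q_2-q_1-(\mu-\lambda)$, so that $\norm{z}_\cO=h\sigma\le h$. The constants below, and the size of $\lambda$ needed in each step, depend only on $(M,g)$, $\cO$, $\alpha$, $R$ and $\epsilon$.

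\noindent{\it Step 1: $\mu-\lambda$ is bounded.} Pick $\chi\in C_c^\infty(\cO,[0,1])$ equal to $1$ on a non-empty open set. Since $(A_{q_1}-\lambda)z=Vv$ and $\norm{\nabla u}^2\le\lambda+R$, Green's formula gives
$$\abs{\langle Vv,\chi u\rangle}=\abs{\langle z,[-\Delta,\chi]u\rangle}\le Ch^{-1}\norm{z}_\cO\le C.$$
As $\norm{v}_\cO\le2$, it follows that $\abs{\mu-\lambda}\,\abs{\langle v,\chi u\rangle}\le C$. By \eqref{low} we have $\abs{\langle v,\chi u\rangle}\ge c^2-h\ge c^2/2$, hence $\abs{\mu-\lambda}\le C$. Thus \eqref{sys} holds with $p_1=q_1$, $p_2=q_2-(\mu-\lambda)$ and a larger value of $R$.

\noindent{\it Step 2: A global bound on $z$.} From \eqref{obs} and \eqref{eqz},
$$\norm{z}\le Ch\sigma+Ch\log(1/h)\big(\norm{V}_\infty+\norm{z}\big).$$
For small $h$ we absorb the last term and get $\mathcal E\le C(\sigma+\norm{V}_\alpha)$.

\noindent{\it Step 3: End of the proof.} Let $\epsilon_1:=\min(1,\epsilon)/6$, and let $C_0$ and $\gamma_1,\ldots,\gamma_m$ be given by Lemma \ref{l2} for $\epsilon_1$. For each $i$, choose $b_i\in C_c^\infty(\cW(\gamma_i,\epsilon_1/C_0))$, not identically zero on $S^*M$, for which \eqref{data} holds. By \eqref{low} we have $\norm{\Op(b_i)u}\ge c>0$. Dividing \eqref{iso} by this quantity, and using \eqref{data} and Step 2, we obtain
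$$\Big|\int_{\gamma_i}V\Big|\le\Big(\frac{\epsilon_1}{C_0}+Ch^\alpha\Big)\norm{V}_\alpha+C\sigma,\quad1\le i\le m.$$
For small $h$, Lemma \ref{l2} then yields $\norm{V}_\infty\le C\sigma+3\epsilon_1\big(\norm{V}_\infty+[V]_\alpha\big)$. Since $3\epsilon_1\le\min(1,\epsilon)/2$ and $[V]_\alpha=[q_2-q_1]_\alpha$, this is \eqref{stab}. \qed

\subsection{Proof of Theorem \ref{t1}}
By \eqref{hyp} and Theorem \ref{t2}, we have for every $\epsilon>0$
$$\limsup_{k\to\infty}\norm{q_2-q_1-(\lambda_{2,k}-\lambda_{1,k})}_\infty\le\epsilon\,[q_2-q_1]_\alpha.$$
The left-hand side is therefore zero, which is the first claim. If $(u,v)\in\cC_\lambda\setminus\{0\}$, both $u$ and $v$ are non-zero by unique continuation, and we may rescale the pair so that $\norm{u}=1$. The second claim follows. \qed

\subsection{Proof of Corollary \ref{c1}}
Let $P_{j,\lambda}$ be the orthogonal projection onto $\ker(A_{q_j}-\lambda)$. In case (1), the $L^2(\cO)$-valued function
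$$G(t):=\big(e^{-tA_{q_1}}f_1-e^{-tA_{q_2}}f_2\big)_{|\cO}$$
is holomorphic in $\{\operatorname{Re}t>0\}$ and continuous in $\{\operatorname{Re}t\ge0\}$. It vanishes on an interval of the real or of the imaginary axis. Hence $G=0$, by the reflection principle in the second case. Taking the Laplace transform, we find that
\begin{equation}\label{res}
(A_{q_1}+\zeta)^{-1}f_1=(A_{q_2}+\zeta)^{-1}f_2\quad\mbox{in}\ \cO
\end{equation}
for large real $\zeta$, and then as an identity between meromorphic functions on $\mathbb C$.

In case (2), the Laplace transform of $w_j$ is $(A_{q_j}+\zeta^2)^{-1}(\zeta f_j+f_j')$, which is meromorphic on $\mathbb C$. Separating its odd and even parts in $\zeta$, we get \eqref{res} for $(f_1,f_2)$ and for $(f_1',f_2')$.

The residues in \eqref{res} show that $(P_{1,\lambda}f_1,P_{2,\lambda}f_2)\in\cC_\lambda$ for all $\lambda$. By assumption $P_{1,\lambda}f_1\neq0$ for infinitely many $\lambda$, so $q_1=q_2$ by Theorem \ref{t1}. Now each $P_{1,\lambda}(f_1-f_2)$ vanishes in $\cO$, hence in $M$, and $f_1=f_2$. The same argument applies to $(f_1',f_2')$.

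Finally, let $f=u_1+\dots+u_m$ be a sum of eigenfunctions with distinct eigenvalues $\lambda_1,\ldots,\lambda_m$. If $f$ vanishes on a non-empty open set, then so does $\prod_{l\ne1}(A_{q_1}-\lambda_l)f$, which is a non-zero multiple of $u_1$. This is impossible, which justifies the sufficient condition given in the statement. \qed

\section{Proof of Theorem \ref{t3}}\label{sec-arc}

We begin with (1). Passing to a subsequence, rescaling, and exchanging $q_1$ and $q_2$ if necessary, we may assume that $\norm{v}\le\norm{u}=1$ along a sequence $\lambda\to+\infty$. We take $h=\lambda^{-1/2}$ and use the notations of Section \ref{sec-iso} with $p_j=q_j$. All limits are taken along the sequence. We have $\mathcal E+\norm{F}\le C$ and $\norm{\nabla z}\le C/h$.

By Sogge's theorem \cite{So}, the spectral projection of $\sqrt{-\Delta}$ on $[l,l+1)$ maps $L^2(M)$ to $L^6(M)$ with norm $O((1+l)^{1/6})$. Since $(-\Delta-\lambda)u$ and $(-\Delta-\lambda)v$ are bounded in $L^2(M)$, a summation over $l$ gives $\norm{u}_{L^6}+\norm{v}_{L^6}\le Ch^{-1/6}$. Hence
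\begin{equation}\label{L6}
\norm{F}_{L^6(M)}\le Ch^{-1/6}.
\end{equation}
Let $\gamma(t)=\pi\varphi_t(\rho_0)$ be a geodesic crossing $\Sigma$ transversally at the times $0$ and $T>0$. The next lemma replaces \eqref{data}.

\begin{lemma}\label{l3}
Let $t_*\in\{0,T\}$ and let $s\in(0,1)$ be small enough. If $b$ is supported in a sufficiently small neighborhood of $\rho_0$, then
$$h^{-1}\norm{B_{t_*}z}\le2s\norm{V}_\infty\norm{Bu}+o(1).$$
\end{lemma}

\begin{proof}
Let $D$ be a coordinate disc around $\gamma(t_*)$ in which $\Sigma=\{x_2=0\}$, and put $D^\pm:=D\cap\{\pm x_2>0\}$. For small $s$ and a suitable sign of $x_2$, the geodesic stays in $D$ during $J:=[t_*-s,t_*+s]$, and $\gamma(t_*\pm s)\in D^\pm$. Pick $\chi\in C_c^\infty(D,[0,1])$ equal to $1$ near $\gamma(J)$, and set $H:=\chi1_{D^+}$. We take $\supp b$ so small that $\pi\varphi_t(\supp b)$ lies in the interior of $\{\chi=1\}$ for $t\in J$, and in $D^\pm$ for $t=t_*\pm s$.

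The Cauchy data of $z$ vanish on $\Sigma$. Therefore $Hz\in H^2(M)$ and
$$(-\Delta-\lambda)(Hz)=HF+F',\qquad F':=1_{D^+}[-\Delta,\chi]z.$$
By \eqref{loc}, the functions $B_tF'$ for $t\in J$, $B_{t_*-s}Hz$ and $B_{t_*+s}(1-H)z$ are $O(h^\infty)$ in $L^2(M)$. Thus \eqref{duh} and \eqref{int}, applied to $Hz$ between the times $t_*-s$ and $t_*+s$, give
\begin{equation}\label{a1}
\norm{B_{t_*+s}z}\le\frac h2\int_J\norm{B_tHF}\,dt+O(h^\infty).
\end{equation}
Put $\ell:=h^{3/4}$ and $H_\ell:=H\min(1,x_2/\ell)$. The function $H_\ell$ takes values in $[0,1]$ and has Lipschitz constant $O(1/\ell)$, while $H-H_\ell$ is supported in a set of area $O(\ell)$. Using \eqref{com} with $\beta=1$, H\"older's inequality and \eqref{L6}, we get
\begin{equation}\label{a2}
\norm{B_tHF}\le\norm{B_tF}+Ch/\ell+C\ell^{1/3}h^{-1/6}=\norm{B_tF}+o(1).
\end{equation}
Next, \eqref{duh} applied to $z$ shows that $\norm{B_{t_*}z}\le\norm{B_{t_*+s}z}+\frac h2\int_{t_*}^{t_*+s}\norm{B_tF}\,dt$. Together with \eqref{a1} and \eqref{a2}, this yields
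\begin{equation}\label{a3}
h^{-1}\norm{B_{t_*}z}\le2s\sup_{t\in J}\norm{B_tF}+o(1).
\end{equation}
In particular $\norm{B_{t_*}z}=O(h)$. By \eqref{int} and \eqref{born} we then have $\norm{B_tz}=O(h)$ and $\norm{B_tu}=\norm{Bu}+O(h)$ for $t\in J$. Since $F=Vu-q_2z$, it follows from \eqref{com} that $\norm{B_tF}\le\norm{V}_\infty\norm{Bu}+o(1)$. We conclude by inserting this in \eqref{a3}.
\end{proof}

Fix small $\epsilon,s>0$. Choose $b\in C_c^\infty(\cW(\gamma,\epsilon))$, with $b(\rho_0)\neq0$, to which Lemma \ref{l3} applies at both endpoints. Then \eqref{iso} gives
$$\Big|\int_0^TV(\gamma(t))\,dt\Big|\,\norm{Bu}\le(\epsilon+12s)\norm{V}_\alpha\norm{Bu}+o(1).$$
We have $\norm{Bu}\ge c>0$ by \eqref{low}. Letting $h\to0$ and then $\epsilon,s\to0$, we see that the integral of $V$ between any two transversal crossings of $\Sigma$ is zero.

Let $\cU$ be the open set of all $\rho\in S^*M$ whose geodesic crosses $\Sigma$ transversally at some time in $(-1,1)$. The assumption of Lemma \ref{l1} holds with $K=2\norm{V}_\infty$. Hence $V=0$, which proves (1).

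To prove (2), let $M$ be the double of $\Omega$. It is a smooth closed hyperbolic surface. The even extensions of $q_1$ and $q_2$ belong to $\cQ$. The odd extensions of $u$ and $v$ are eigenfunctions of the corresponding operators on $M$, and they have the same Cauchy data on $\Sigma$. Thus (2) follows from (1). \qed

\section{Proof of Theorem \ref{t4}}\label{sec-high}

We first show that all the common eigenfunctions avoid a fixed region of phase space. Then we count them by the volume of the orbits that miss this region, as is done for fractal Weyl bounds \cite{Sj}. We use the following consequence of the large deviation estimates for Anosov flows \cite{Ki,W}: if $\cU\subset S^*M$ is open and non-empty, there exist $C,\kappa>0$ such that the Liouville measure satisfies
\begin{equation}\label{ld}
\mathrm{vol}\{\rho\in S^*M,\ \varphi_t(\rho)\notin\cU\ \mbox{for all}\ t\in[0,\tau]\}\le Ce^{-\kappa\tau},\quad\tau\ge0.
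\end{equation}

\noindent{\it Step 1: A hole in phase space.} Let $V:=q_2-q_1\ne0$. By Lemma \ref{l1}, there is a segment $\gamma$ with endpoints in $\cO$ such that $\int_\gamma V\ne0$. Choose $\epsilon>0$ with $2\epsilon\norm{V}_\alpha\le\abs{\int_\gamma V}$. Choose $b\in C_c^\infty(\cW(\gamma,\epsilon),[0,1])$ equal to $1$ near $\rho_0$ and satisfying \eqref{data}. Let $\Psi=(u,v)\in\cC_\lambda$ be a unit vector of $L^2(M)^2$, on which operators act componentwise. We have $\norm{z}_\cO=0$ and $\mathcal E\le C$. Hence \eqref{iso}, \eqref{data} and \eqref{duh} give, for all small $h$ and uniformly in $\lambda$,
\begin{equation}\label{hole}
\norm{B\Psi}\le Ch^\alpha,\qquad\norm{U(t)\Psi-\Psi}\le Ch\abs{t}.
\end{equation}

\noindent{\it Step 2: Propagation of the hole.} Write $s\rho:=(x,s\xi)$ for $\rho=(x,\xi)$. There exist $\eta\in(0,1/4)$, $t_0>0$ and a non-empty open set $\cU\subset S^*M$ such that
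\begin{equation}\label{one}
b(s\varphi_t(\rho))=1,\quad\rho\in\cU,\ \abs{t}\le2t_0,\ \abs{s-1}\le2\eta.
\end{equation}
Let $\mathcal S:=\{1-2\eta\le\abs{\xi}\le1+2\eta\}$. Pick $\theta\in C_c^\infty(\R,[0,1])$, equal to $1$ near $[1,(1+\eta)^2]$, such that $a_0:=\theta(\abs{\xi}^2)$ is supported in $\mathcal S$. Define
$$a_{j+1}:=(a_j\circ\varphi_{t_0})(1-b),\quad j\ge0.$$
By Egorov's theorem at the fixed time $t_0$ and the product formula, there is an integer $L$ such that every smooth $a$ supported in $\mathcal S$ satisfies $\norm{\Op(a)}\le C\norm{a}_{C^L}$ and
$$\big\|U(-t_0)\Op(a)U(t_0)(I-B)-\Op\big((a\circ\varphi_{t_0})(1-b)\big)\big\|\le Ch\norm{a}_{C^L}.$$
The linear map $a\mapsto(a\circ\varphi_{t_0})(1-b)$ is bounded on the $C^L$ functions supported in $\mathcal S$. Thus $\norm{a_j}_{C^L}\le C_*^{j+1}$ for some $C_*\ge2$.

Suppose now that $1\le h^2\lambda\le(1+\eta)^2$, and put $e_j:=\norm{\Op(a_j)\Psi-\Psi}$. We have $\Op(a_0)=\theta(-h^2\Delta)+O(h)$ and $\norm{(-h^2\Delta-h^2\lambda)\Psi}\le Ch^2$, so $e_0\le Ch$. The above estimates and \eqref{hole} give $e_{j+1}\le e_j+CC_*^{j+1}h^\alpha$. Consequently $e_m\le CC_*^mh^\alpha$ for all $m$. Choosing
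$$m:=\Big\lfloor\frac{\alpha\log(1/h)}{2\log C_*}\Big\rfloor,$$
we obtain for small $h$ that
\begin{equation}\label{half}
\norm{\Op(a_m)\Psi}\ge1/2.
\end{equation}

\noindent{\it Step 3: End of the proof.} For $\rho\in S^*M$ and $\abs{s-1}\le2\eta$, we have $\varphi_t(s\rho)=s\varphi_{st}(\rho)$, and therefore
$$a_m(s\rho)=\theta(s^2)\prod_{j=0}^{m-1}\big(1-b(s\varphi_{jst_0}(\rho))\big).$$
By \eqref{one}, this product vanishes if $\varphi_t(\rho)\in\cU$ for some $t\in[0,(m-1)t_0/2]$. Thus \eqref{ld} yields $\norm{a_m}^2_{L^2(T^*M)}\le Ch^{2\delta}$ for some $\delta\in(0,1/2)$.

The spaces $\cC_\lambda$ are mutually orthogonal in $L^2(M)^2$. We sum the squares of \eqref{half} over orthonormal bases of these spaces and apply \eqref{HS}. This gives
$$\sum_{1\le h^2\lambda\le(1+\eta)^2}\dim\cC_\lambda\le8\norm{\Op(a_m)}_{\rm HS}^2\le Ch^{-n+2\delta}$$
for small $h$. The theorem follows by adding up these bounds for $h=(1+\eta)^{-l}$, over all large integers $l$ with $(1+\eta)^{2l}\le\Lambda$, since the remaining eigenvalues are finite in number. \qed

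\appendix
\section{Two counterexamples}\label{app}

Suppose that $\cO$ is not dense, and let $(\lambda,u)$ be an eigenpair of $A_{q_1}$ with $u$ real-valued. Up to changing $u$ into $-u$, there is a ball in $M\setminus\overline\cO$ on which $u>0$. Let $\chi\ge0$ be smooth, non-zero and compactly supported in this ball, and put
$$v:=u+\chi,\qquad q_2:=q_1-\frac{(A_{q_1}-\lambda)\chi}{u+\chi},$$
the quotient being extended by zero outside the ball. Then $q_2\in\cQ$, $A_{q_2}v=\lambda v$ and $u=v$ in $\cO$. Moreover $q_2\neq q_1$, because $\chi$ is not an eigenfunction. Thus one real eigenpair does not determine the potential, and Corollary \ref{c1} fails for $f_1=u$.

The same construction works on the circle $\mathbb S^1$, with $\cO$ replaced by a short interval $I$. Regard the resulting $q_1$ and $q_2$ as potentials on the flat torus $\mathbb S^1\times\mathbb S^1$ depending on $x_1$ only. For every integer $m$, the functions $u(x_1)e^{imx_2}$ and $v(x_1)e^{imx_2}$ are eigenfunctions with the same eigenvalue $\lambda+m^2$, and they coincide in $I\times\mathbb S^1$. Hence Theorem \ref{t1} is false without an assumption on the geodesic flow.

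\begin{thebibliography}{99}
\bibitem{AS} {\sc G. S. Alberti and M. Santacesaria}, {\em Calder\'on's inverse problem with a finite number of measurements}, Forum Math. Sigma, \textbf{7} (2019), e35.
\bibitem{Ar} {\sc N. Aronszajn}, {\em A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl., \textbf{36} (1957), 235-249.
\bibitem{BK} {\sc M. Belishev and Y. Kurylev}, {\em To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations, \textbf{17} (1992), 767-804.
\bibitem{BCFKS} {\sc M. Bellassoued, M. Choulli, D. Dos Santos Ferreira, Y. Kian, P. Stefanov}, {\em A Borg-Levinson theorem for magnetic Schr\"odinger operators on a Riemannian manifold}, Ann. Inst. Fourier, \textbf{71} (2021), 2471-2517.
\bibitem{BKMS} {\sc M. Bellassoued, Y. Kian, Y. Mannoubi, \'E. Soccorsi}, {\em Identification of unbounded electric potentials through asymptotic boundary spectral data}, arXiv preprint, January 2022.
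\bibitem{Bo} {\sc R. Bowen}, {\em Periodic orbits for hyperbolic flows}, Amer. J. Math., \textbf{94} (1972), 1-30.
\bibitem{CS} {\sc M. Choulli and P. Stefanov}, {\em Stability for the multi-dimensional Borg-Levinson theorem with partial spectral data}, Comm. Partial Differential Equations, \textbf{38} (2013), 455-476.
\bibitem{CT} {\sc M. Choulli and H. Takase}, {\em Quantitative Borg-Levinson theorem for the magnetic Schr\"odinger operator with unbounded electrical potential}, arXiv:2601.15847.
\bibitem{DS} {\sc N. S. Dairbekov and V. A. Sharafutdinov}, {\em Some problems of integral geometry on Anosov manifolds}, Ergodic Theory Dynam. Systems, \textbf{23} (2003), 59-74.
\bibitem{DF} {\sc D. Dos Santos Ferreira and B. Florentin}, {\em Magnetic spectral inverse problems on compact Anosov manifolds}, arXiv:2601.12058.
\bibitem{DJ} {\sc S. Dyatlov and L. Jin}, {\em Semiclassical measures on hyperbolic surfaces have full support}, Acta Math., \textbf{220} (2018), 297-339.
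\bibitem{DJN} {\sc S. Dyatlov, L. Jin, S. Nonnenmacher}, {\em Control of eigenfunctions on surfaces of variable curvature}, J. Amer. Math. Soc., \textbf{35} (2022), 361-465.
\bibitem{F} {\sc A. Feizmohammadi}, {\em Reconstruction of 1D evolution equations and their initial data from one passive measurement}, arXiv preprint.
\bibitem{FK} {\sc A. Feizmohammadi and K. Krupchyk}, {\em Inverse spectral problems with sparse data and applications to passive imaging on manifolds}, arXiv:2507.22723.
\bibitem{FKU} {\sc A. Feizmohammadi, K. Krupchyk, G. Uhlmann}, {\em Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, arXiv preprint, 2024.
\bibitem{Gu} {\sc C. Guillarmou}, {\em Invariant distributions and X-ray transform for Anosov flows}, J. Differential Geom., \textbf{105} (2017), 177-208.
\bibitem{GK} {\sc V. Guillemin and D. Kazhdan}, {\em Some inverse spectral results for negatively curved 2-manifolds}, Topology, \textbf{19} (1980), 301-312.
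\bibitem{HLOS} {\sc T. Helin, M. Lassas, L. Oksanen, T. Saksala}, {\em Correlation based passive imaging with a white noise source}, J. Math. Pures Appl., \textbf{116} (2018), 132-160.
\bibitem{I} {\sc H. Isozaki}, {\em Some remarks on the multi-dimensional Borg-Levinson theorem}, J. Math. Kyoto Univ., \textbf{31} (1991), 743-753.
\bibitem{KK} {\sc A. Katchalov and Y. Kurylev}, {\em Multidimensional inverse problem with incomplete boundary spectral data}, Comm. Partial Differential Equations, \textbf{23} (1998), 55-95.
\bibitem{KH} {\sc A. Katok and B. Hasselblatt}, {\em Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem{KKS} {\sc O. Kavian, Y. Kian, \'E. Soccorsi}, {\em Uniqueness and stability results for an inverse spectral problem in a periodic waveguide}, J. Math. Pures Appl., \textbf{104} (2015), 1160-1189.
\bibitem{KU} {\sc Y. Kian and G. Uhlmann}, {\em Determination of the sound speed and an initial source in photoacoustic tomography}, Trans. Amer. Math. Soc., \textbf{378} (2025).
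\bibitem{Ki} {\sc Y. Kifer}, {\em Large deviations in dynamical systems and stochastic processes}, Trans. Amer. Math. Soc., \textbf{321} (1990), 505-524.
\bibitem{Li} {\sc A. N. Liv\v sic}, {\em Homology properties of $Y$-systems}, Math. Notes, \textbf{10} (1971), 758-763.
\bibitem{MM} {\sc A. Metidji and Y. Mokhtari}, {\em Simultaneous determination of an unbounded potential and a Robin coefficient from incomplete boundary spectral data}, arXiv:2612.01087.
\bibitem{Mo} {\sc A. Moradifam}, {\em Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint}, arXiv:2607.19799.
\bibitem{NSU} {\sc A. Nachman, J. Sylvester, G. Uhlmann}, {\em An $n$-dimensional Borg-Levinson theorem}, Comm. Math. Phys., \textbf{115} (1988), 595-605.
\bibitem{RS} {\sc Rakesh and W. W. Symes}, {\em Uniqueness for an inverse problem for the wave equation}, Comm. Partial Differential Equations, \textbf{13} (1988), 87-96.
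\bibitem{Sj} {\sc J. Sj\"ostrand}, {\em Geometric bounds on the density of resonances for semiclassical problems}, Duke Math. J., \textbf{60} (1990), 1-57.
\bibitem{So} {\sc C. D. Sogge}, {\em Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal., \textbf{77} (1988), 123-138.
\bibitem{W} {\sc S. Waddington}, {\em Large deviation asymptotics for Anosov flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, \textbf{13} (1996), 445-484.
\bibitem{Z} {\sc M. Zworski}, {\em Semiclassical Analysis}, Graduate Studies in Mathematics, Vol. 138, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
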